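\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{\Large\bf Homogeneous Riemann-Cartan Space-times of G\"odel Type with Arbitrary Torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
All locally homogeneous Riemann-Cartan space-times with a G\"odel-type metric are determined. No ansatz is made for the torsion, whose 24 components may depend on all four coordinates. For a rotating metric with $m^2\neq4\omega^2$ there is a 10-parameter family with a five-dimensional group of affine isometries, and there are two 26-parameter families with a four-dimensional group. The exceptional metrics are also classified, and the conditions for equivalence are given. If the torsion is non-zero and the metric is not flat, the group has dimension 4, 5 or 7. For non-flat metrics, constancy of the Cartan scalars up to the second derivative of the torsion is shown to imply homogeneity. The first derivative suffices exactly when $\omega\neq0$ and $m^2\neq4\omega^2$.
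\end{abstract}

\section{Introduction}

In Einstein-Cartan theory, and in the gauge theories of gravitation that extend it, the connection is compatible with the metric but need not be symmetric~\cite{hehl}. Space-time is then a Riemann-Cartan (RC) manifold, specified by a Lorentzian metric $g$ and a torsion tensor $T$. Its symmetries, the affine isometries, must preserve both. Whether two such manifolds are locally the same can be decided from the curvature, the torsion and finitely many of their derivatives~\cite{frt,afmr}.

A standard testing ground for these methods is the G\"odel-type metric
\begin{equation}\label{ds}
ds^2=[dt+H(x)\,dy]^2-D^2(x)\,dy^2-dx^2-dz^2 ,
\end{equation}
which gives G\"odel's universe~\cite{godel} for $H=e^{mx}$, $D=e^{mx}/\sqrt2$. In the absence of torsion it is locally homogeneous in space-time (ST homogeneous) if and only if
\begin{equation}\label{rt}
H'/D=\mathrm{const}\equiv2\omega,\qquad D''/D=\mathrm{const}\equiv m^2 ,
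\end{equation}
where $m^2$ may have either sign. This is due to Raychaudhuri and Thakurta~\cite{rayt}, Rebou\c cas and Tiomno~\cite{rebt}, and Rebou\c cas and {\AA}man~\cite{reba}.

{\AA}man, Fonseca-Neto, MacCallum and Rebou\c cas~\cite{afmr} added a torsion with the single frame component $T^0{}_{12}=S(x)$. They proved that ST homogeneity amounts to (\ref{rt}) together with $S=\mathrm{const}\equiv\ell$. The resulting space-times have a five-dimensional group $G_5$ and are determined by $(\ell,m^2,\omega)$. Fonseca-Neto and Rebou\c cas~\cite{fr} reached the same family starting from $T^0{}_{12}=S(z)$.

More recent work prescribes a symmetry instead. The general metric connection invariant under the five Killing vectors of G\"odel's metric is found in~\cite{lie}, and other tensors invariant under them in~\cite{rrs}. G\"odel solutions occur among the locally rotationally symmetric Einstein-Cartan space-times of~\cite{ac}. RC geometries with a $G_7$ are classified in~\cite{mhc}. In all of these a continuous isotropy is built in. A homogeneous torsion, however, need not inherit the isotropy of the metric, nor even its stationarity.

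In this article the problem is solved for an arbitrary smooth torsion and arbitrary $H$ and $D$. Theorem~\ref{t1} lists all ST homogeneous space-times. Theorem~\ref{t2} gives their symmetry and decides their equivalence. The three-parameter family of~\cite{afmr} is enlarged to families with up to 26 essential parameters, and the typical group turns out to be a $G_4$. Theorem~\ref{t3} gives, for each non-flat metric, the order of Cartan scalars needed to certify homogeneity.

Section 2 reduces the problem to one about subalgebras of the Killing algebra. In Section 3 these subalgebras are found, and the results are stated and discussed.

\section{Homogeneity of Riemann-Cartan Space-times: Basic Results}

An RC space-time $(M,g,T)$ is ST homogeneous if any point can be carried to any other by a local isometry preserving $T$. We work throughout near an arbitrary point $o$, and isometries need not preserve orientations.

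As in~\cite{afmr}, $I_q$ denotes the Cartan scalars formed by the curvature with its first $q$ covariant derivatives and the torsion with its first $q+1$. We call $I_q$ \emph{constant} if its components are constant in some smooth Lorentz frame. The RC connection differs from the Levi-Civita connection $\nabla$ by a tensor linear in $T$. Hence $I_q$ determines, and is determined by, the corresponding set built from $T$, $\nabla$ and the Riemann tensor of $g$, through universal polynomial formulas. We use the latter set.

Suppose that $g$ is ST homogeneous. Let $\fg$ be the algebra of its Killing fields near $o$, and $\fk$ the subalgebra vanishing at $o$. Let $K\subset O(1,3)$ be the group of differentials of local isometries fixing $o$; its Lie algebra is $\fk$. A subalgebra $\fa\subset\fg$ is \emph{transitive} if $\fa+\fk=\fg$.

Fix a Lorentz frame at $o$ and call its images under local isometries \emph{adapted}. The adapted frames form a principal $K$-bundle. Near the fixed frame this bundle is a neighbourhood of the identity in a Lie group $G$, on which the Killing fields act as right-invariant fields. Let $F_j$ be the function on the bundle giving the components of $T,\nabla T,\dots,\nabla^jT$. Let $\fh_j\subset\fk$ be the annihilator of its value at the fixed frame. The following lemma is Singer's argument~\cite{singer}, applied to a tensor field.

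\begin{lemma}\label{l1}
If the values of $F_{j+1}$ lie in one $K$-orbit and $\fh_j=\fh_{j+1}$, then the Killing fields preserving $T$ form a transitive subalgebra.
\end{lemma}

\noindent\emph{Proof.} Both $F_j$ and $F_{j+1}$ are equivariant maps onto an orbit. They therefore have the same constant rank $\dim\fk-\dim\fh_j$, which is already attained along the fibres. So $F_{j+1}$ is locally a function of $F_j$.

For a left-invariant field $X$ on $G$, the derivative $XF_j$ is a fixed linear function of $F_{j+1}$, and hence a function of $F_j$. Thus $X$ projects to a vector field on the orbit. If $\Phi_X$ is the time-one flow of that field, then
\[
F_j(\gamma\exp X)=\Phi_X\bigl(F_j(\gamma)\bigr)
\]
for small $X$ and $\gamma$ near $1$. Differentiating at $\gamma=1$ along $\xi\in\ker dF_j$ shows that the right-invariant field $\xi$ annihilates $F_j$ near $1$. This Killing field therefore preserves $T$. Finally $\ker dF_j+\fk=\fg$, because the rank is attained along the fibre. \hfill$\Box$

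\medskip
In an ST homogeneous space-time every $F_j$ takes values in one orbit, and the decreasing sequence $\fh_j$ stabilizes. So $T$ is invariant under a transitive subalgebra.

Conversely, let $\fa$ be transitive, and let $\tau$ be a torsion tensor at $o$ annihilated by $\fa\cap\fk$. Transport by the local group of $\fa$ gives a unique $\fa$-invariant field $T$ with value $\tau$, and the space-time is ST homogeneous. If $\dim\fa=4$ then $\tau$ is arbitrary, and $T$ has constant components in an $\fa$-invariant frame. A Lorentz frame is invariant under such an algebra exactly when its structure coefficients are constant.

\begin{lemma}\label{l2}
The algebra $\hat\fa$ of all infinitesimal affine isometries of this space-time is the largest subalgebra with $\fa\subset\hat\fa\subset\fa+\fh_0$. Two such space-times with the same metric are locally equivalent if and only if their pairs $(\hat\fa,\tau)$ are conjugate under $K$.
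\end{lemma}

\noindent\emph{Proof.} We have $\hat\fa=\fa+(\hat\fa\cap\fk)\subset\fa+\fh_0$. If a subalgebra lies between $\fa$ and $\fa+\fh_0$, its intersection with $\fk$ annihilates $\tau$. It thus has an invariant field with value $\tau$. That field is $\fa$-invariant, so it equals $T$.

By homogeneity an equivalence may be assumed to fix $o$, and it then conjugates the pairs. The converse holds because the pair determines $T$. \hfill$\Box$

\medskip
When $\dim\hat\fa=4$, the invariant Lorentz frame is unique up to a constant Lorentz matrix. Equivalence then means that one such matrix matches both the structure constants and the torsion components.

\begin{lemma}\label{l3}
(i) No non-zero torsion tensor is annihilated by both a boost and the rotation in the orthogonal plane.

(ii) Let $\so(1,2)$ be the stabilizer of a space-like vector. Each of its non-zero elements annihilates exactly an 8-dimensional space of torsion tensors, and the whole algebra annihilates a 2-dimensional space. The annihilator in $\so(1,2)$ of a torsion tensor never has dimension two.
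\end{lemma}

\noindent\emph{Proof.} (i) In a null tetrad each index has boost and spin weights $(\pm1,0)$ or $(0,\pm1)$. Three such pairs cannot sum to zero.

(ii) Vectors decompose as $\mathbf3+\mathbf1$ and bivectors as $\mathbf3+\mathbf3$. Torsion tensors therefore decompose as $2\times\mathbf5+4\times\mathbf3+2\times\mathbf1$. A non-zero element has a one-dimensional kernel in each of these eight summands. A two-dimensional subalgebra is a Borel subalgebra. A non-zero tensor annihilated by it is a highest vector of weight zero, and so is invariant. \hfill$\Box$

\section{Homogeneous G\"odel-type Space-times with Arbitrary Torsion}

From now on $g$ is the metric (\ref{ds}) and $T$ is any smooth torsion, with 2-forms $T^A=\frac12T^A{}_{BC}\,\theta^B\wedge\theta^C$. We start from the coframe
\begin{equation}\label{cof}
\theta^0=dt+H\,dy,\quad\theta^1=dx,\quad\theta^2=D\,dy,\quad\theta^3=dz ,
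\end{equation}
with dual frame $e_A$.

For the moment regard $2\omega=H'/D$ and $m^2=D''/D$ as functions. Up to an overall sign convention, the Ricci tensor of $g$ has $e_1$ as an eigenvector with eigenvalue $m^2-2\omega^2$, and its trace is $2(m^2-\omega^2)$. If the space-time is ST homogeneous, or if $I_0$ is constant, the Ricci eigenvalues are constant. In either situation (\ref{rt}) follows, whatever the torsion.

We therefore assume (\ref{rt}). Then
\begin{equation}\label{ric}
R^A{}_B=\mathrm{diag}\,(2\omega^2,\ m^2-2\omega^2,\ m^2-2\omega^2,\ 0),
\end{equation}
so $\omega^2$ and $m^2$ are invariants. They determine the metric locally, and there is always a transitive five-dimensional Killing algebra whose isotropy rotates $e_1,e_2$~\cite{rebt,reba}. Reversing $y$ if necessary, we take $\omega\ge0$. We now find the transitive subalgebras in four cases.

\paragraph{Case 1: $\omega\neq0$, $m^2\neq4\omega^2$.}
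Put $\zeta=\theta^1+i\theta^2$ and $A=D'\,dy$. Then
\begin{equation}\label{str}
d\theta^0=2\omega\,\theta^1\wedge\theta^2,\quad d\zeta=-iA\wedge\zeta,\quad d\theta^3=0,\quad dA=m^2\theta^1\wedge\theta^2 .
\end{equation}
By (\ref{ric}) the metric fixes $\theta^0$ up to sign, and $d\theta^0$ then fixes the oriented $12$-plane. The rotations and the reflections $(t,y)\to(-t,-y)$ and $z\to-z$ are isometries. Hence $\dim\fg=5$ and
\begin{equation}\label{K}
K=\{\mathrm{diag}(\epsilon,Q,\epsilon'):\ Q\in O(2),\ \epsilon=\det Q,\ \epsilon'=\pm1\}.
\end{equation}
The $\fg$-invariant torsions are the constant rotation-invariant ones, namely
\begin{gather}
T^0=\ell_1\,\theta^1\wedge\theta^2+\ell_2\,\theta^0\wedge\theta^3,\qquad
T^3=\ell_3\,\theta^1\wedge\theta^2+\ell_4\,\theta^0\wedge\theta^3,\nonumber\\
T^1+iT^2=[(\ell_5+i\ell_6)\,\theta^0+(\ell_7+i\ell_8)\,\theta^3]\wedge\zeta .\label{T8}
\end{gather}

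Any other transitive subalgebra is four-dimensional. It has an invariant coframe $\theta^0$, $\hat\theta^1+i\hat\theta^2=\hat\zeta=e^{i\varphi}\zeta$, $\theta^3$. The form $\hat A=A-d\varphi$ is the only real solution of $d\hat\zeta=-i\hat A\wedge\hat\zeta$, so it is invariant too. After a constant rotation,
\[
\hat A=a\,\theta^0-k\,\theta^3+c\,\hat\theta^2
\]
with constants $a$, $k$ and $c\ge0$. Since $d\hat\theta^2=-\hat A\wedge\hat\theta^1$, the last equation of (\ref{str}) becomes
\[
2\omega a+c^2=m^2,\qquad ca=ck=0 .
\]
If $c=0$, then $a=m^2/2\omega$ and $k$ is free. Integration gives the coframe
\begin{equation}\label{I}
\theta^0,\ e^{i\varphi}\zeta,\ \theta^3,\qquad
\varphi=kz-\frac{m^2}{2\omega}\,t+\Bigl(D'-\frac{m^2}{2\omega}H\Bigr)y ,
\end{equation}
where the coefficient of $y$ is constant by (\ref{rt}). If $c>0$, then $a=k=0$, $m^2>0$ and $c=m$. The structure constants are those of
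\begin{equation}\label{II}
dt+\frac{2\omega}{m}e^{mx}dy,\quad dx,\quad e^{mx}dy,\quad dz ,
\end{equation}
so the coframe takes this form in suitable coordinates. Both (\ref{I}) and (\ref{II}) have constant structure coefficients, so both occur.

Suppose that $T$ is constant in one of these coframes and is not of the form (\ref{T8}). Then $\fh_0=0$, and $\dim\hat\fa=4$ by Lemma~\ref{l2}. A constant matrix (\ref{K}) replaces $\hat A$ by $\epsilon\hat A$. Thus types (\ref{I}) and (\ref{II}) are never equivalent, and by Lemma~\ref{l2} the only identifications are
\begin{equation}\label{id}
\begin{array}{lll}
\text{for (\ref{T8}):}&\tau\sim\Lambda\tau,&\Lambda\in K;\\
\text{for (\ref{I}):}&(k,\tau)\sim(\epsilon\epsilon'k,\Lambda\tau),&\Lambda=\mathrm{diag}(\epsilon,Q,\epsilon')\in K;\\
\text{for (\ref{II}):}&\tau\sim\Lambda\tau,&\Lambda=\mathrm{diag}(\epsilon,1,\epsilon,\epsilon').
\end{array}
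\end{equation}
The first and third are finite identifications. Counting $\omega$ and $m^2$, the three families have $2+8=10$, $3+24-1=26$ and $2+24=26$ essential parameters.

\paragraph{Case 2: $m^2=4\omega^2\neq0$.}
The coframe (\ref{I}) with $k=0$ now satisfies
\[
d\theta^0=2\omega\,\hat\theta^1\wedge\hat\theta^2,\quad
d\hat\theta^1=2\omega\,\theta^0\wedge\hat\theta^2,\quad
d\hat\theta^2=-2\omega\,\theta^0\wedge\hat\theta^1 .
\]
These three forms are the components of $\sigma=\gamma^{-1}d\gamma$, with $\gamma\in SL(2,\R)$. The space-time is the product of this group, carrying a bi-invariant metric, with the $z$-axis. Put $o$ at $\gamma=1$, $z=0$, and write $\fs=\mathfrak{sl}(2,\R)$. Then $\fg=\fs\oplus\fs\oplus\R$, where $(X,Y,c)$ generates $\gamma\to e^X\gamma e^{-Y}$, $z\to z+c$ and has the value $(X-Y,c)$ at $o$. The isotropy $\fk$ is the diagonal copy of $\fs$. The group $K=O(1,2)\times O(1)$ contains $\gamma\to\gamma^{-1}$, which exchanges the two summands $\fs$.

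Choose a basis with $[X_0,X_\pm]=\pm2X_\pm$, and let $\fb_\pm=\langle X_0,X_\pm\rangle$. We use Goursat's method for subalgebras of a direct sum. (For homogeneous structures on the three-dimensional factor see~\cite{ueno}.) Let $\fa'$ be the projection of a transitive $\fa$ to $\fs\oplus\fs$. Let $\fp_1,\fp_2$ be its projections to the summands, ordered so that $\dim\fp_1\ge\dim\fp_2$. Transitivity requires $\dim\fa'\ge3$ and $\fp_1+\fp_2=\fs$. Up to $K$ there are three possibilities.
\begin{enumerate}
\item $\fp_1=\fs$. Then $\fa'$ meets the first summand in an ideal. If this ideal were zero, $\fa'$ would be the graph of an automorphism of $\fs$. Such an automorphism lies in $SO(1,2)$ and has the eigenvalue $1$, which contradicts transitivity. So $\fa'=\fs\oplus\fp_2$.
\item $\dim\fp_1=2$ and $\dim\fp_2=1$. Then $\fa'=\fb_+\oplus\R Y$ with $Y\notin\fb_+$.
\item $\fp_1=\fb_+$ and $\fp_2=\fb_-$. Then $\fa'$ meets each of them in a non-zero ideal, so it contains $(X_+,0)$ and $(0,X_-)$.
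\end{enumerate}
Either $\fa=\fa'\oplus\R$, or $\fa$ is the graph of a linear form on $\fa'$ which vanishes on $[\fa',\fa']$ but not on $\fa'\cap\fk$. The four-dimensional transitive subalgebras are therefore
\begin{align*}
\fa_1(Y)&=(\fs\oplus0\oplus0)+\R\,(0,-Y,1),\qquad Y\in\fs,\\
\fa_2(Y)&=\fb_+\oplus\R Y\oplus\R,\qquad Y\notin\fb_+,\\
\fa_3(\alpha,\beta)&=(\R X_+\oplus\R X_-\oplus0)+\{(pX_0,-qX_0,c):\ q=\alpha(p+q)+\beta c\},
\end{align*}
with $\alpha,\beta\in\R$. The five-dimensional ones are
\begin{equation}\label{five2}
\begin{gathered}
\fs\oplus\R Y\oplus\R\ \ (Y\neq0),\qquad\fb_+\oplus\fb_-\oplus\R,\\
\fa_1(\beta X_0)+\R\,(0,X_+,0)\ \ (\beta\neq0).
\end{gathered}
\end{equation}
The isotropy of the first is a rotation, boost or null rotation according to the type of $Y$. That of the second is a boost, and that of the third a null rotation. The only larger transitive subalgebras are $\fs\oplus\fb_+\oplus\R$ and $\fg$. Each algebra of dimension at least five contains an $\fa_1$ or an $\fa_3$.

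The invariant coframes consist of $dz$ and the components of $\mathrm{Ad}(f)\sigma$, where
\begin{equation}\label{fr2}
\begin{array}{lll}
\fa_1:&f=e^{zY};\\
\fa_2:&f=e^{sY},&\gamma=b\,e^{sY},\quad b\in\exp\fb_+;\\
\fa_3:&f=e^{(\alpha s+\beta z)X_0}\,n_-,&\gamma=n_+e^{sX_0}n_-,\quad n_\pm\in\exp\R X_\pm .
\end{array}
\end{equation}
Indeed, an element of the respective group that multiplies $\gamma$ on the right by $h$ sends $\sigma$ to $\mathrm{Ad}(h^{-1})\sigma$ and $f$ to $fh$.

By Lemma~\ref{l3}, either $\dim\fh_0\le1$ or $\fh_0=\fk$. In the first event Lemma~\ref{l2} gives $\dim\hat\fa\le5$. In the second it gives $\hat\fa=\fg$, and the torsion is
\begin{equation}\label{T2}
\begin{aligned}
T^0&=\ell\,\theta^1\wedge\theta^2+\ell'\,\theta^3\wedge\theta^0,&\quad
T^1&=\ell\,\theta^0\wedge\theta^2+\ell'\,\theta^3\wedge\theta^1,\\
T^2&=-\ell\,\theta^0\wedge\theta^1+\ell'\,\theta^3\wedge\theta^2,&\quad T^3&=0,
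\end{aligned}
\end{equation}
with constant $\ell,\ell'$. These space-times belong to the $G_7$ class treated in~\cite{mhc}.

\paragraph{Case 3: $\omega=0$, $m^2\neq0$.}
The metric is the product of a flat plane $2\,du\,dv$ and a surface of curvature $-m^2$. Here $K=O(1,1)\times O(2)$ and $\fg=\fe(1,1)\oplus\fs'$, where $\fs'=\fs$ for $m^2>0$ and $\fs'=\so(3)$ for $m^2<0$. Write $B=u\partial_u-v\partial_v$.

The projections $\fp_1,\fp_2$ of a transitive $\fa$ are transitive on the two factors. The only boost-invariant lines of translations are null. So, up to $K$, the algebra $\fp_1$ is $\fe(1,1)$ or
\[
\ft_\lambda=\langle\partial_v,\ \partial_u+\lambda B\rangle,\qquad\lambda=0,1 .
\]
The algebra $\fp_2$ is $\fs'$ or, when $m^2>0$, a Borel subalgebra. With $D=e^{mx}$ the latter can be taken as $\fb=\langle\partial_y,\partial_x-my\partial_y\rangle$.

If $\fp_2=\fs'$, the second derived algebra of $\fa$ is $\fs'$, so $\fa=\fp_1\oplus\fs'$. If $\fp_2=\fb$ and $\fa\neq\fp_1\oplus\fb$, then $\fp_1=\fe(1,1)$ and $\dim\fa=4$. In that event $\fa$ meets $\fp_1$ and $\fp_2$ in ideals of codimension one, which must be $\langle\partial_u,\partial_v\rangle$ and $\langle\partial_y\rangle$. The proper transitive subalgebras are thus
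\begin{gather}
\langle\partial_u,\ \partial_v,\ \partial_y,\ \partial_x-my\partial_y-cB\rangle\ \ (c\in\R),\qquad\ft_1\oplus\fb,\label{four3}\\
\ft_0\oplus\fs',\qquad\ft_1\oplus\fs',\qquad\fe(1,1)\oplus\fb .\label{five3}
\end{gather}
Consider the coframes
\begin{equation}\label{fr3}
e^{\psi}du,\quad e^{-\psi}dv,\quad dx,\quad D\,dy .
\end{equation}
For $m^2>0$ every transitive algebra contains one of (\ref{four3}). Their invariant coframes are (\ref{fr3}) with $D=e^{mx}$ and, respectively, $\psi=cx$ and $\psi=-\ln(1+u)$.

For $m^2<0$ the only proper transitive subalgebras are the $\ft_\lambda\oplus\fs'$. Their invariant torsions are those with constant, rotation-invariant components in (\ref{fr3}), with $\psi=-\ln(1+\lambda u)$. For either sign of $m^2$, Lemma~\ref{l3}(i) gives $\dim\fh_0\le1$ when $T\ne0$.

\paragraph{Case 4: $\omega=m^2=0$.}
Now $ds^2=2\,du\,dv-dw\cdot dw$ with $w\in\R^2$, and $\fg$ is the Poincar\'e algebra. Its subalgebras have long been studied~\cite{pwz}, and the four-dimensional transitive ones correspond to the flat Lorentzian Lie groups classified in~\cite{bou}. We need to know that every transitive subalgebra contains a four-dimensional one, and we prove this directly.

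Let $J$ be the rotation of $\R^2$ through a right angle, and put
\[
Z(a,n)=(a+un)\cdot\partial_w+(n\cdot w)\,\partial_v,\qquad a,n\in\R^2 .
\]
The Killing fields preserving the direction of $\partial_v$ are
\begin{equation}\label{xi}
\xi=p\,\partial_u+bB+\rho\,(Jw)\cdot\partial_w+Z(a,n)+c\,\partial_v .
\end{equation}
Among them, those with $p=b=\rho=0$ form an ideal $\fn$, and
\begin{equation}\label{br}
\begin{aligned}
[Z(a,n),Z(a',n')]&=(a\cdot n'-a'\cdot n)\,\partial_v,\\
[\xi,Z(a',n')]&\equiv Z(pn'-\rho Ja',\ bn'-\rho Jn')\pmod{\partial_v}.
\end{aligned}
\end{equation}
We claim that, up to $K$, every transitive $\fa$ contains one of the following four-dimensional transitive algebras.
\begin{itemize}
\item[(F1)] A hyperplane of translations, together with a Killing field whose linear part preserves the hyperplane and whose value at $o$ is transverse to it.
\item[(F2)] The span of $\partial_v$, the fields $Z(a,Pa)$ with $a\in\R^2$, and one field (\ref{xi}) with $p=1$, where the real $2\times2$ matrix $P$ satisfies
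\begin{equation}\label{P}
P^2-bP+\rho\,(JP-PJ)=0 .
\end{equation}
\end{itemize}
By (\ref{br}), equation (\ref{P}) is exactly the condition for (F2) to be a subalgebra.

Let $W$ be the space of translations in $\fa$. If $\dim W\ge3$, then $\fa$ contains an algebra (F1). So assume $\dim W\le2$.

\emph{Step 1: $\fa$ preserves a null direction.} Otherwise its linear part is $\so(3)$, $\so(1,2)$ or $\so(1,3)$, these being the only subalgebras of $\so(1,3)$ that preserve no null line~\cite{pwz}. A Levi complement to $W$ then fixes a point of Minkowski space, by Whitehead's lemma. The invariant subspace $W$ is non-degenerate. The squared length of the component of position orthogonal to $W$, measured from the fixed point, is a non-constant polynomial invariant of $\fa$. This contradicts transitivity. Hence we may assume that $\fa$ consists of fields (\ref{xi}).

\emph{Step 2: in $\fa$, $p=0$ implies $b=0$.} Otherwise, after a null rotation and a shift of $v$, the algebra contains $B+\xi'$, with $\xi'$ in the Euclidean algebra $\fe(2)$ of the $w$-plane. On the fields (\ref{xi}), $\mathrm{ad}\,B$ has the eigenspaces
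\[
\langle\partial_u\rangle,\qquad\langle B\rangle\oplus\fe(2),\qquad\langle\partial_v,Z(0,n)\rangle ,
\]
with eigenvalues $-1,0,1$. The operator $\mathrm{ad}\,\xi'$ commutes with it and has purely imaginary spectrum. So $\fa$ is the sum of its intersections with these three spaces, and transitivity gives $\partial_u\in\fa$.

If $\fa$ contains some $Z(0,n)+c\partial_v$ with $n\neq0$, two brackets produce $n\cdot\partial_w$ and $\partial_v$, so $\dim W\ge3$. Suppose it contains none. If $\rho$ vanishes on $\fa$, all linear parts are multiples of $B$, and again $\dim W\ge3$. If $\rho$ does not vanish, the middle intersection projects onto $\fe(2)$, because the translations form the only proper transitive subalgebra of $\fe(2)$. Its derived algebra then consists of the $w$-translations, and once more $\dim W\ge3$. Each alternative contradicts our assumption.

Thus the elements of $\fa$ with $p=0$ act on the $w$-plane at $u=0$ through a transitive subalgebra of $\fe(2)$. That subalgebra contains the translations. Consequently the space $U$ of pairs $(a,n)$ occurring in $\fa\cap\fn$ projects onto all values of $a$.

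\emph{Step 3: $\partial_v\in\fa$.} Otherwise (\ref{br}) shows that $U$ is the graph $n=Pa$ of a symmetric matrix, and $\dim(\fa\cap\fn)=2$. Hence $\dim\fa=4$, and $\fa$ contains a field $\xi$ with $p=b=0$, $\rho=1$ and $a=0$. After a null rotation, $\xi=(Jw)\cdot\partial_w+c\partial_v$, and $c\neq0$ by transitivity.

Invariance of $U$ under $\xi$ makes $P$ commute with $J$, so $P$ is a scalar $\mu$. Bracketing with $\xi$ then shows that $\fa\cap\fn=\{Z(a,\mu a)\}$. The last generator can be taken as $X=\partial_u+bB+Z(0,n)+c'\partial_v$. The bracket $[\xi,X]=Z(0,-Jn)-bc\,\partial_v$ lies in $\fa\cap\fn$, so $n=0$ and $b=0$. Now $[X,Z(a,\mu a)]=Z(\mu a,0)$ forces $\mu=0$. Thus $W$ contains $X$ and both $w$-translations, a contradiction.

\emph{Step 4: $\fa$ contains an algebra (F2).} Choose $X\in\fa$ with $p=1$, and let $b,\rho$ be its coefficients. By (\ref{br}), $U$ is invariant under
\[
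(a,n)\mapsto(n-\rho Ja,\ bn-\rho Jn).
\]
Since $\partial_v\in W$, the space $U\cap\{n=0\}$ has dimension at most one, so $\dim U\le3$. If $\dim U=2$, then $U$ is a graph $n=Pa$ and we have (F2). If $\dim U=3$, then $U\cap\{n=0\}$ is an invariant line, so $\rho=0$. Write $U=\{\lambda\cdot n+\nu\cdot a=0\}$ with $\nu\neq0$. Invariance gives $\nu=-b\lambda$. So $U$ contains the graph $n=ba$, and we have (F2) with $P$ equal to the scalar $b$. This proves the claim.

For $T\neq0$ the symmetry algebra has dimension at most seven, as is known in general~\cite{mhc}. (A subalgebra of $\so(1,3)$ of dimension at least four contains a boost and its orthogonal rotation, so Lemma~\ref{l3}(i) applies.) For a torsion that is constant in Cartesian coordinates, $\dim\hat\fa=4+\dim\fh_0$. A generic such torsion, the tensor $e_0\otimes\theta^1\wedge\theta^2$, the tensor $\partial_v\otimes du\wedge dw^1$ and a pure trace give $4$, $5$, $6$ and $7$ respectively.

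\bigskip
Together with Lemmas~\ref{l1}--\ref{l3}, the four cases establish the following two theorems.

\begin{theorem}\label{t1}
An RC space-time with the metric (\ref{ds}) and an arbitrary smooth torsion is ST homogeneous if and only if (\ref{rt}) holds and, up to a local isometry, the torsion has constant components in one of the following coframes:
\begin{enumerate}
\item for $\omega\neq0$, $m^2\neq4\omega^2$: (\ref{I}) with any real $k$, or (\ref{II}) if $m^2>0$;
\item for $m^2=4\omega^2\neq0$: one of the coframes (\ref{fr2});
\item for $\omega=0$, $m^2>0$: (\ref{fr3}) with $D=e^{mx}$ and with $\psi=cx$ or $\psi=-\ln(1+u)$;
\item for $\omega=0$, $m^2<0$: (\ref{fr3}) with $\psi=0$ or $\psi=-\ln(1+u)$, the components being invariant under rotations of $dx$ and $D\,dy$;
\item for $\omega=m^2=0$: an invariant coframe of an algebra (F1) or (F2).
\end{enumerate}
Except in item 4, the 24 constants are arbitrary.
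\end{theorem}

\begin{theorem}\label{t2}
Let such a space-time be ST homogeneous with $T\neq0$, and let $r$ be the dimension of its local group of affine isometries.
\begin{enumerate}
\item If the metric is not flat, then $r\in\{4,5,7\}$. One has $r=7$ exactly for the torsions (\ref{T2}) with $m^2=4\omega^2$. Apart from these, $r=5$ exactly when, up to a local isometry, $T$ is (\ref{T8}) in Case 1, or is invariant under an algebra (\ref{five2}) in Case 2 or (\ref{five3}) in Case 3. Each of these algebras has an 8-dimensional space of invariant torsions.
\item If the metric is flat, the possible values of $r$ are $4,5,6,7$.
\item Two such space-times are locally equivalent if and only if they have the same $\omega^2$ and $m^2$ and their pairs $(\hat\fa,\tau)$, given by Lemma~\ref{l2}, are conjugate under $K$. In Case 1 the equivalence classes form three disjoint families, subject only to the identifications (\ref{id}). One has $r=5$ and 10 essential parameters. The other two have $r=4$ and 26 essential parameters each.
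\end{enumerate}
\end{theorem}

For the torsion of~\cite{afmr}, homogeneity can be read off from $I_0$ alone. We now determine how far this remains true. Let the metric be non-flat, and let $I_q$ be constant in some frame, with $q=0$ or $1$. As shown above, (\ref{rt}) holds.

After a constant Lorentz transformation the frame is adapted at $o$. It is then adapted near $o$, because the identity component of the stabilizer of the Riemann tensor lies in $K$. In Cases 2 and 3 this inclusion is clear from (\ref{ric}). In Case 1, (\ref{ric}) singles out the line of $e_0$. The map $X\mapsto R(X,e_0)e_0$ is $\pm\omega^2$ times the projection on the $12$-plane, so it singles out the line of $e_3$. Thus $F_{q+1}$ takes its values in one $K$-orbit.

If $\fh_0=\fk$, then $F_0$ is locally constant and $T$ is $\fg$-invariant. Otherwise, in Case 1 we have $\fh_0=\fh_1=0$, and Lemma~\ref{l1} applies already for $q=0$. In Cases 2 and 3 we have $\dim\fh_0\le1$. So either $\fh_0=\fh_1$ or $\fh_1=\fh_2=0$, and Lemma~\ref{l1} applies for $q=1$.

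The step $q=1$ cannot be omitted in Case 2. Let $E(z),V(z),N(z)$ be an orthonormal basis of $\fs$, with $E$ time-like, that solves
\[
\dot E=V,\qquad\dot V=E+\kappa(z)N,\qquad\dot N=-\kappa(z)V .
\]
Regard these as left-invariant fields on each slice $z=\mathrm{const}$. Put $T=E\otimes V^\flat\wedge N^\flat$, where $\flat$ lowers an index. Along the slices $\nabla_XY=\frac12[X,Y]$ for left-invariant fields, and the bracket has constant coefficients in this basis. Moreover
\[
\nabla_{\partial_z}T=V\otimes V^\flat\wedge N^\flat+E\otimes E^\flat\wedge N^\flat .
\]
So $I_0$ is constant for every function $\kappa$. But $T$ and $g$ determine $E$ and $\partial_z$ up to sign, which makes $g(\ddot E,\ddot E)=1-\kappa^2$ an invariant. For $\kappa=z$ the space-time is not homogeneous.

Nor can it be omitted in Case 3. Let $s>0$ be the geodesic distance from a point of the curved surface. Put $E=e_0\cosh s+e_3\sinh s$, $V=e_0\sinh s+e_3\cosh s$ and $T=E\otimes\theta^1\wedge\theta^2$. The area form $\theta^1\wedge\theta^2$ is parallel, and $\nabla E=ds\otimes V$. So $I_0$ is constant in the frame consisting of $E$, $V$ and the unit polar vectors. The form $ds$ is invariantly defined up to sign. Its squared divergence $m^2\coth^2(ms)$ is not constant, for either sign of $m^2$. We have proved:

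\begin{theorem}\label{t3}
An RC space-time with a non-flat metric (\ref{ds}) and arbitrary torsion is ST homogeneous whenever $I_1$ is constant. If $\omega\neq0$ and $m^2\neq4\omega^2$, constancy of $I_0$ is enough. Every other non-flat metric satisfying (\ref{rt}) admits a torsion for which $I_0$ is constant and the space-time is not ST homogeneous.
\end{theorem}

Unlike Theorems~\ref{t1} and~\ref{t2}, this theorem makes no assertion about the flat metric.

The homogeneity theorems of~\cite{afmr,fr} are recovered by taking $T^0=S\,\theta^1\wedge\theta^2$ as the only non-zero torsion form. The function $S$ may now depend on all four coordinates. Since $T_{ABC}T^{ABC}=2S^2$, homogeneity forces $S$ to be a constant $\ell$. This torsion is invariant under the five Killing fields common to all four cases. Its stabilizer in $O(1,3)$ is the group (\ref{K}), so $r=5$. It also determines $\theta^0$ and $\theta^1\wedge\theta^2$ up to signs. Hence two triads $(\ell,m^2,\omega)$ are equivalent exactly when they agree up to $(\ell,\omega)\to(-\ell,-\omega)$.

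A simple new example lives on G\"odel's own metric, for which $m^2=2\omega^2$ and (\ref{I}) has $\varphi=kz-\omega t$. Take
\[
T^0=\ell\,\theta^1\wedge\theta^2+\ell'\,(\sin\varphi\;\theta^1+\cos\varphi\;\theta^2)\wedge\theta^3,\qquad T^1=T^2=T^3=0,
\]
with $\ell'\neq0$. This torsion has the same algebraic type as that of~\cite{afmr}. Its polarization, however, is tilted away from the rotation axis, precesses in time and, for $k\ne0$, winds along $z$. It is not invariant under $\partial_t$. Nevertheless the space-time is ST homogeneous, with $r=4$.

Finally, Lemmas~\ref{l1} and~\ref{l2} and the lists of subalgebras use no property of $T$ other than its being a tensor field. Theorem~\ref{t1} therefore also classifies the homogeneous metric-affine space-times with the metric (\ref{ds}). One replaces $T$ by the difference between the connection and $\nabla$, and the 24 constants by 64. Since the arguments are purely geometric, the homogeneous G\"odel-type solutions of any theory with torsion or non-metricity must be among those listed.

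\end{document}
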